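\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\def\F{\mathcal F}
\def\G{\mathcal G}
\def\vS{{\vec S}}
\def\vU{{\vec U}}
\def\sub{\subseteq}
\def\sm{\smallsetminus}
\newcommand\cl[1]{\lceil #1\rceil}

\title{Exact tangle-tree duality\\ in finite and infinite separation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The duality theorem of Diestel and Oum says that a separation system has either an $\F$-tangle or an $S$-tree over~$\F$, provided that it is finite and $\F$-separable. We determine how far these two hypotheses can be relaxed.

Separability can be replaced by an exchange condition that refers only to the poset of separations. This condition is necessary and sufficient for duality to hold relative to every prescribed set of separations. It is strictly weaker than separability, critical separability and richness, and testing it is coNP-complete.

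Finiteness cannot be dropped: the theorem fails for the clopen subsets of the Cantor set, even with stars of size at most two. But there is only one obstruction. For finite stars, the theorem holds throughout a universe of separations if and only if that universe contains no infinite binary tree of nested separations, none of them small. The same obstruction describes exactly the separation systems in which the exchange condition always suffices.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph that cannot be decomposed in a tree-like way along small separators must be highly cohesive somewhere. Robertson and Seymour~\cite{GMX} made this exact for branch-width by introducing tangles, and Amini, Mazoit, Nisse and Thomass\'e~\cite{AMNT} proved a general statement of this kind for partitions of a set.

Diestel and Oum~\cite{DO} showed that such dualities can be expressed in terms of the separations alone. They consider a poset $\vS$ with an order-reversing involution, and a set $\F$ of forbidden stars in~$\vS$. Their {\em strong duality theorem\/} yields either an $\F$-tangle, a consistent orientation of the separations that includes no forbidden star, or an $S$-tree over~$\F$, a tree assembled from forbidden stars. It implies the classical duality theorems for width parameters~\cite{DO2}. Apart from a normalization of~$\F$ it makes two assumptions: $\vS$ must be finite, and it must lie in a lattice in which it is {\em $\F$-separable}.

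The second assumption has since been varied. Elbracht, Kneip and Teegen~\cite{EKT} need separability only for certain {\em critical\/} pairs of separations. Von Bergen and Diestel~\cite{BD} assume instead that $\F$ is {\em rich\/} with respect to an order function; their version does not imply the original one. These are sufficient conditions. A condition that is also necessary is known for partitions of a finite set: Lyaudet, Mazoit and Thomass\'e~\cite{LMT} proved that a set of partitions enjoys duality for every choice of `small' sets if and only if it is {\em refining}.

Our first aim is an exact theorem for arbitrary separation systems. As in~\cite{LMT}, we ask for duality relative to every prescribed set of separations. This strengthens the conclusion of Diestel and Oum. For finite systems we show that it is equivalent to an exchange condition between one star of~$\F$ and one $S$-tree (Theorem~\ref{thm:exact}). The condition and the maximality argument behind it are modelled on~\cite{LMT}. But we need neither a ground set nor a lattice, and one of the two trees compared in~\cite{LMT} is reduced to a single star. The conditions of~\cite{DO,EKT,BD} are all special cases, and none of them is necessary.

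\medbreak

Our second aim is to settle the role of finiteness. Albrechtsen~\cite{Alb} has extended tangle-tree duality to infinite graphs, allowing infinite trees and excluding certain tangles, and Diestel and Kneip~\cite{DK} have developed a topological framework for profinite systems. We keep the notions of tangle and of finite $S$-tree as they are, and assume no topology. The stars in~$\F$ are then naturally taken to be finite.

Call a separation system {\em scattered\/} if it contains no infinite binary tree of nested separations none of which is small. We prove that the exchange condition implies duality in every scattered system, and that every other system carries an~$\F$ for which it does not. The strong duality theorem itself holds for all scattered systems, and for all systems without infinitely many pairwise crossing separations (Theorem~\ref{thm:infinite}). In general it is false. Indeed it holds for all the systems in a given universe {\em if and only if\/} that universe is scattered (Theorem~\ref{thm:universe}).

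One would like the exchange condition to be local, involving only two stars of~$\F$ at a time. We show that this version is insufficient, and that no criterion testable in polynomial time exists unless $\rm P=NP$ (Theorem~\ref{thm:complexity}).

Sections \ref{sec:def} and~\ref{sec:weak} provide terminology and tools. We prove the exact duality theorem in Section~\ref{sec:exact}, treat infinite $\F$-separable systems in Section~\ref{sec:strong}, and discuss local conditions in Section~\ref{sec:local}.

\section{Terminology and basic facts}\label{sec:def}

We follow~\cite{DO}, but write oriented separations without arrows. We abbreviate $X\cup\{s\}$ to $X+s$ and $X\sm\{s\}$ to $X-s$.

\subsection{Separation systems}

A {\em separation system\/} is a poset $\vS$, finite or infinite, with an order-reversing involution $s\mapsto s^*$. Its elements are {\em separations}, and $S$ is the set of pairs $\{s,s^*\}$. A separation system that is a lattice is a {\em universe}. A collection of sets closed under complementation is a separation system under inclusion.

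A separation $r$ is {\em degenerate\/} if $r=r^*$, and {\em small\/} if $r\le r^*$. It is {\em trivial\/} if $r<s$ and $r<s^*$ for some $s\in\vS$; then $r^*$ is {\em co-trivial}. Trivial separations are small and nondegenerate, and every separation strictly below a small one is trivial. Two separations $r,s$ {\em cross\/} if neither $r$ nor $r^*$ is comparable with~$s$.

An {\em orientation\/} of $S$ is a set $O\sub\vS$ with exactly one element from every pair $\{s,s^*\}$. It is {\em consistent\/} if there are no $r<s$ with $r\ne s^*$ and $r^*,s\in O$. A set of nondegenerate separations is {\em antisymmetric\/} if it contains no separation together with its inverse.

\subsection{\boldmath Stars, tangles and $S$-trees}

A {\em star\/} is a set $\sigma$ of nondegenerate separations such that $r\le s^*$ for all distinct $r,s\in\sigma$. Let $\F$ be a set of stars. An orientation {\em avoids\/} $\F$ if it has no subset in~$\F$. If it is also consistent, it is an {\em $\F$-tangle}. We say that $\F$ {\em forces\/} $s$ if $\{s^*\}\in\F$, and that $\F$ is {\em standard\/} if it forces all trivial separations.

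An {\em $S$-tree\/} is a finite tree $T$ with a labelling $\alpha$ of its oriented edges by separations such that $\alpha(u,v)=\alpha(v,u)^*$. A node is {\em associated\/} with the set of labels of the edges entering it. The $S$-tree is {\em over\/}~$\F$ if all these sets lie in~$\F$. It is {\em irredundant\/} if no two edges entering the same node have the same label. Oriented edges are ordered by letting $e\le f$ if some directed path starts with $e$ and ends with~$f$.

\begin{THM}[{Weak duality \cite[Theorem~3.1, Lemma~3.2]{DO}}]\label{thm:weak}
Let $\G$ be a set of stars in~$\vS$. If there is an $S$-tree over~$\G$, then no orientation of $S$ avoids~$\G$. If $\vS$ is finite, the converse holds too.
\end{THM}

\begin{LEM}[{\cite[Lemmas 2.1, 2.3, 2.4]{DO}}]\label{lem:trees}
Let $\G$ be a set of stars.
\begin{enumerate}[\rm(i)]\itemsep0pt
\item If there is an $S$-tree over~$\G$, there is an irredundant one. In every irredundant $S$-tree over~$\G$, $e\le f$ implies $\alpha(e)\le\alpha(f)$.
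\item Let $t$ be nontrivial. If some $S$-tree over $\G$ has a leaf associated with~$\{t^*\}$, then there is an irredundant one with such a leaf in which the edge leaving this leaf is the only oriented edge labelled~$t$.
\end{enumerate}
\end{LEM}

\subsection{Separability}

Let $\vS$ lie in a universe~$\vU$, and let $r\in\vS$ be nontrivial and nondegenerate. A separation $s\in\vS$ {\em emulates\/}~$r$ if $s\ge r$ and $x\vee s\in\vS$ for all $x\in\vS-r^*$ with $x\ge r$. It does so {\em for\/}~$\F$ if, moreover, the {\em shift}
\[\sigma_x^s:=\{x\vee s\}\cup\{\,y\wedge s^*\mid y\in\sigma-x\,\}\]
lies in $\F$ whenever $r^*\notin\sigma\in\F$ and $r\le x\in\sigma$. The system $\vS$ is {\em $\F$-separable\/} if for all nontrivial, nondegenerate and unforced $r,t\in\vS$ with $r\le t^*$ there is an $s\in\vS$ such that $s$ emulates $r$ for~$\F$ and $s^*$ emulates $t$ for~$\F$.

The strong duality theorem \cite[Theorem~4.3]{DO} says that if $\vS$ is finite and $\F$-separable for a standard set $\F$ of stars, then there is either an $\F$-tangle of~$S$ or an $S$-tree over~$\F$, but not both. We shall not use it.

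\section{Weak duality and refuted sets}\label{sec:weak}

In this section $\vS$ is any separation system and $\F$ is a standard set of finite stars in~$\vS$. The letters $X,Y,Q$ denote sets of nondegenerate separations. Put
\[\F_X:=\F\cup\{\,\{x^*\}\mid x\in X\,\},\]
and call $X$ {\em refuted\/} if there is an $S$-tree over~$\F_X$. Thus a refutation is an $S$-tree over~$\F$, except that some leaves are exempt because the edges leaving them have labels in~$X$.

\begin{LEM}\label{lem:refuted}\leavevmode
\begin{enumerate}[\rm(i)]\itemsep0pt
\item $X$ is refuted if and only if no $\F$-avoiding orientation includes~$X$.
\item If $X+s$ and $X+s^*$ are refuted, then so is~$X$.
\item Every refuted set includes a minimal one. Minimal refuted sets are finite stars and contain no forced separation.
\end{enumerate}
\end{LEM}

\begin{proof}
The orientations in (i) are those that avoid~$\F_X$. If there is none then, by compactness, no orientation avoids some finite $\G\sub\F_X$. Now apply Theorem~\ref{thm:weak} to the finite system of the separations occurring in~$\G$ and their inverses. The converse is the first part of that theorem. Assertion (ii) follows from~(i).

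For (iii), take an irredundant $S$-tree over~$\F_X$. Let $Y$ be the set of all $x\in X$ such that some node, necessarily a leaf, is associated with~$\{x^*\}$. Then $Y$ is finite and refuted, and by Lemma~\ref{lem:trees}(i) it is a star. By~(i), deleting a forced separation from a refuted set leaves it refuted.
\end{proof}

Call $Y$ {\em stable\/} if it is antisymmetric and every star in~$\F$ either contains the inverse of an element of~$Y$ or has at least two elements outside~$Y$.

\begin{LEM}\label{lem:stable}
A stable set $Y$ is not refuted. Neither is $Y+x$, for any nondegenerate $x$ with $x^*\notin Y$.
\end{LEM}

\begin{proof}
We may assume that $x\notin Y$. Then $x$ is nontrivial, since $\F$ is standard and $Y$ is stable. Suppose there is an $S$-tree over $\F_Y$ or~$\F_{Y+x}$. By Lemma~\ref{lem:trees} we may assume that at most one of its nodes is associated with~$\{x^*\}$.

Direct every edge that has an orientation with label in~$Y$ in that way. Contracting the other edges and taking a sink, we find a subtree~$C$ with no directed edge such that all edges with exactly one end in~$C$ are directed towards~$C$. The star of a node $v\in C$ contains no inverse of an element of~$Y$, and has at most $d_C(v)$ elements outside~$Y$. So if $d_C(v)\le1$, this star is not in~$\F_Y$. It is therefore $\{x^*\}$, and $d_C(v)=1$. Hence $C$ has two leaves associated with~$\{x^*\}$, a contradiction.
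\end{proof}

To take consistency into account, let
\[\cl X:=X\cup\{\,r\in\vS\mid r\text{ is nondegenerate and } x^*\ne r<x\text{ for some }x\in X\,\},\]
and write $\cl s$ for $\cl{\{s\}}$. A consistent orientation that includes $X$ also includes~$\cl X$. Note that if $r\le s$ and $r$ is not small, then $r\in\cl s$.

Call $Q$ {\em closed\/} if $\cl Q=Q$. Unions of closed sets are closed. If $X$ has no co-trivial element then $\cl X$ is closed: the only way in which this could fail is that $x^*<s<x$ for some $x\in X$, but then also $x^*<s^*$, so $x^*$ is trivial.

A maximal closed unrefuted set $Q$ will be called {\em saturated}. Given such a~$Q$, let $R$ be the set of nondegenerate $s$ with $s,s^*\notin Q$. An element $r\in R$ is {\em blocked\/} if $Q+r$ is refuted.

\begin{LEM}\label{lem:sat}
If $\cl X$ is not refuted, it lies in a saturated set. Every saturated set $Q$ has the following properties.
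\begin{enumerate}[\rm(i)]\itemsep0pt
\item $Q$ contains all trivial separations. If $R=\emptyset$, then $Q$ lies in an $\F$-tangle.
\item If $r\le s\le r'$ with $r,r'\in R$ and $s\in\vS$, then $s\in R$.
\item For every $c\in R$, the set $Q\cup\cl c$ is closed, refuted, antisymmetric and contained in $Q\cup R$.
\item If $c\in R$ and $\cl c$ contains no blocked separation, then $c$ is not small, and there are distinct $c_0,c_1\in R\cap\cl c$ with $c_0\le c_1^*$.
\end{enumerate}
\end{LEM}

\begin{proof}
An unrefuted set has no co-trivial element, so $\cl X$ is closed. Since refutations are finite, Zorn's lemma extends it to a saturated set.

(i) The trivial separations form a closed set that lies in every $\F$-avoiding orientation. By maximality it lies in~$Q$. If $R=\emptyset$, then just one orientation $O$ includes~$Q$, and $O$ avoids $\F$ by Lemma~\ref{lem:refuted}(i). Suppose that $r<s$ with $r\ne s^*$ and $r^*,s\in O$. Then neither $r$ nor $s^*$ is trivial, so neither $s$ nor $r$ is degenerate. As $Q$ is closed, it contains both $r$ and~$r^*$, a contradiction.

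(ii) As $r$ is nontrivial and nondegenerate, $s$ is nondegenerate. If $s\in Q$, then $r\in Q$ or $r^*=s\in Q$, which is not the case. Likewise $s^*\notin Q$.

(iii) By (i), $c$ is not co-trivial. So $Q\cup\cl c$ is closed, and it is refuted by the maximality of~$Q$. Let $r\in\cl c$; then $c^*\le r^*$ and $r\ne c^*$. Hence $r^*\in Q$ would imply $c^*\in Q$, while $r^*\in\cl c$ would make $c^*$ trivial. Thus $r^*\notin Q\cup\cl c$.

(iv) A minimal refuted subset of $Q\cup\cl c$ is a star. As $\cl c$ contains no blocked separation, this star has two elements $c_0,c_1\notin Q$, which lie in $R$ by~(iii). One of them is strictly below~$c$. As it is nontrivial, $c$ is not small.
\end{proof}

\section{Exact duality}\label{sec:exact}

The conclusion we are aiming for is the following {\em relative duality}.
\begin{itemize}
\item[(D)] For every set $X$ of nondegenerate separations, exactly one of the following exists: an $\F$-tangle of $S$ that includes~$X$, or an $S$-tree over~$\F_{\cl X}$.
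\end{itemize}
For $X=\emptyset$ this is the dichotomy of the strong duality theorem.

The two objects in (D) never coexist, by Lemma~\ref{lem:refuted}(i). So by Lemma~\ref{lem:sat}, {\em to prove\/ {\rm(D)} it suffices to show that $R=\emptyset$ for every saturated set~$Q$.}

Two refutations with exempt leaves labelled $r$ and~$r^*$ can be glued together. If the labels are $r$ and $t$ with $r<t^*$, then no consistent orientation contains both $r^*$ and~$t^*$, but the trees no longer fit. Our {\em exchange condition\/} asks that some other tree can take their place, in the case that the first tree is given by a single star of~$\F$.
\begin{itemize}
\item[(E)] Whenever $\sigma\in\F$, $\tau$ is a finite refuted star, and $r\in\sigma$ and $t\in\tau$ are distinct with $r<t^*$, the set $\cl{(\sigma-r)\cup(\tau-t)}$ is refuted.
\end{itemize}
Some infinite systems require a version that discards several leaves at once.
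\begin{itemize}
\item[(E$^+$)] Whenever $\sigma,\tau$ are finite refuted stars and $s$ is nondegenerate, the set $\bigl\lceil(\sigma\sm\cl s)\cup(\tau\sm\cl{s^*})\bigr\rceil$ is refuted.
\end{itemize}

To say which systems these are, call a family $(c_w)$ of separations, indexed by the finite $0$--$1$ words, {\em dyadic\/} if for every word $w$
\[c_w\text{ is not small},\qquad c_{w0}\le c_w,\qquad c_{w1}\le c_w,\qquad c_{w0}\le c_{w1}^*.\]
A separation system is {\em scattered\/} if it contains no dyadic family. In a dyadic family $c_{w0}<c_w$, as otherwise $c_{w1}$ would be small. So all systems without infinite descending chains are scattered, in particular the finite ones.

We need two further properties of dyadic families. If neither of the words $u,w$ extends the other, then $c_u\le c_w^*$. And since $c_{00},c_{01}\in\cl{c_0}$ and $c_{10},c_{11}\in\cl{c_0^*}$,
\begin{equation}\label{eq:notangle}
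\text{every consistent orientation includes $\{c_{00},c_{01}\}$ or $\{c_{10},c_{11}\}$.}
\end{equation}

\begin{THM}[Exact Duality Theorem]\label{thm:exact}
Let $\vS$ be any separation system.
\begin{enumerate}[\rm(i)]\itemsep0pt
\item For every standard set $\F$ of finite stars, {\rm(D)} is equivalent to\/ {\rm(E$^+$)} and implies\/~{\rm(E)}.
\item If $\vS$ is scattered, in particular if it is finite, then for every such~$\F$ the conditions\/ {\rm(D)} and\/ {\rm(E)} are equivalent.
\item If $\vS$ is not scattered, there is a standard set $\F$ of stars of size at most~$2$ that satisfies\/~{\rm(E)} but admits neither an $\F$-tangle nor an $S$-tree over~$\F$.
\end{enumerate}
\end{THM}

\begin{proof}
(i) Assume (D), and let $\sigma,\tau,s$ be as in~(E$^+$). An $\F$-tangle including $X:=(\sigma\sm\cl s)\cup(\tau\sm\cl{s^*})$ would also include $\cl s$ or~$\cl{s^*}$, and hence $\sigma$ or~$\tau$. As these are refuted, there is no such tangle, so $\cl X$ is refuted.

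Conversely, assume (E$^+$), let $Q$ be saturated, and suppose that $s\in R$. By Lemmas \ref{lem:sat}(iii) and~\ref{lem:refuted}(iii) there are finite refuted stars $\sigma\sub Q\cup\cl s$ and $\tau\sub Q\cup\cl{s^*}$. Then (E$^+$) refutes a subset of~$Q$, a contradiction.

Finally, (E) follows from (E$^+$) with $s=t^*$, because the stars in $\F$ are refuted and $r\in\cl{t^*}$.

\smallskip
(ii) Assume (E), let $Q$ be saturated, and suppose that $R\ne\emptyset$. For every $c\in R$ the set $\cl c$ contains a blocked separation. For otherwise, as $\cl c$ is closed, we could apply Lemma~\ref{lem:sat}(iv) recursively to build a dyadic family in~$\cl c$.

In particular there is a blocked separation, so $Q$ is not stable by Lemma~\ref{lem:stable}. Hence some $\sigma\in\F$ contains no inverse of an element of~$Q$ and has at most one element outside~$Q$. As $Q$ is not refuted, $\sigma\sm Q=\{r\}$ for some $r\in R$, and this $r$ is blocked.

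Pick a blocked $t\in\cl{r^*}$. Then $t\ne r$ by definition of~$\cl{r^*}$, and $t\ne r^*$ by Lemma~\ref{lem:refuted}(ii). Thus $r<t^*$. A minimal refuted subset $\tau$ of $Q+t$ is a finite star containing~$t$. By~(E), the subset $\cl{(\sigma-r)\cup(\tau-t)}$ of $Q$ is refuted, a contradiction.

\smallskip
(iii) Let $(c_w)$ be dyadic. Let $\F$ consist of the co-trivial singletons and all the stars $\{c_{w0},c_{w1}\}$. By~\eqref{eq:notangle} there is no $\F$-tangle.

To check (E), suppose first that $\sigma=\{r\}$ is a co-trivial singleton. Then $t<r^*$ is trivial and hence forced, so $\tau-t$ is refuted. Otherwise $\sigma-r=\{c_u\}$ for some word~$u$, and $\cl{c_u}$ includes the star $\{c_{u0},c_{u1}\}\in\F$.

It remains to find an $\F$-avoiding orientation, since this rules out an $S$-tree over~$\F$. Any orientation containing all trivial separations and all the $c_{w1}^*$ will do, so it suffices to show that these form an antisymmetric set. The inverse of a trivial separation is not trivial, and no $c_{w1}$ is trivial. If $c_{w1}^*=c_{u1}$, let $z$ be a word of zeros longer than $u$ and~$w$. Then $c_z\le c_{w1}^*=c_{u1}\le c_z^*$, although $c_z$ is not small.
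\end{proof}

\section{Strong duality in infinite separation systems}\label{sec:strong}

We now return to $\F$-separability. Let $\vS$ lie in a universe~$\vU$, and let $\F$ be a standard set of finite stars in~$\vS$. We shall see that separability leaves no room for blocked separations. If duality fails, this forces $R$ to be rich in both nested and crossing separations.

\subsection{Where the theorem extends}

Our first lemma is the shifting technique of \cite[Lemma~4.2]{DO}, with a record of what happens to the exempt leaves.

\begin{LEM}\label{lem:shift}
Let $\tau$ be a minimal refuted set, let $t\in\tau$ with $t^*\notin\tau$, and let $s$ emulate $t$ for~$\F$. Then $y\wedge s^*\in\cl y$ for all $y\in\tau-t$, and the set
\[\tau':=\{s\}\cup\{\,y\wedge s^*\mid y\in\tau-t\,\}\]
is refuted.
\end{LEM}

\begin{proof}
By Lemma~\ref{lem:refuted}(iii), $\tau$ is a star and $t$ is nontrivial. So every separation $\ge t$ in~$\vS$ is nondegenerate. For $y\in\tau-t$ we have $t<y^*\ne t^*$. Hence $y\wedge s^*=(y^*\vee s)^*$ lies in $\vS$ and is nondegenerate. It is not~$y^*$, since $t<y^*\le y$ would make $t$ trivial. Thus $y\wedge s^*\in\cl y$.

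As $\tau-t$ is not refuted, Lemma~\ref{lem:trees} provides an irredundant $S$-tree $(T,\alpha)$ over $\F_\tau$ with a leaf~$v$ such that the edge leaving $v$ is the only one labelled~$t$. Its reverse is then the only edge labelled~$t^*$. So every edge $e$ pointing away from $v$ satisfies $t\le\alpha(e)\ne t^*$. Relabel each such $e$ with $\alpha(e)\vee s\in\vS$, and its reverse with the inverse of this.

Now $v$ is associated with~$\{s^*\}$. Let $u$ be any other node, let $\rho$ be its old star, and let $x\ge t$ be the old label of the edge entering $u$ from the side of~$v$. Then $t^*\notin\rho$, and $u$ is now associated with~$\rho_x^s$. If $\rho\in\F$, then $\rho_x^s\in\F$. If not, then $\rho=\{y^*\}$ for some $y\in\tau-t$, and $\rho_x^s=\{(y\wedge s^*)^*\}$. The new $S$-tree is therefore over~$\F_{\tau'}$.
\end{proof}

\begin{LEM}\label{lem:noblocked}
If $\vS$ is $\F$-separable and $Q$ is saturated, then no element of $R$ is blocked, and none is small.
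\end{LEM}

\begin{proof}
Suppose that $r\in R$ is blocked. Let $\sigma$ be a minimal refuted subset of $Q+r$; it contains~$r$. Among the minimal refuted subsets of $Q\cup\cl{r^*}$ choose~$\tau$ with $|\tau\sm Q|$ minimum, and pick $t\in\tau\sm Q$. Then $r\le t^*$, and neither $r$ nor $t$ is forced. Also $r^*\notin\sigma$ and $t^*\notin\tau$, by Lemma~\ref{lem:sat}(iii). Choose $s$ so that $s$ emulates $r$ and $s^*$ emulates~$t$, both for~$\F$.

Lemma~\ref{lem:shift}, applied to~$\sigma$, shows that $Q+s$ is refuted. Applied to~$\tau$, it shows that $Y+s^*$ is refuted for $Y:=\{\,y\wedge s\mid y\in\tau-t\,\}$. Hence $Q\cup Y$ is refuted. Since $y\wedge s\in\cl y$ for all these~$y$, we have $Y\sub Q\cup\cl{r^*}$ and $|Y\sm Q|<|\tau\sm Q|$. This contradicts the choice of~$\tau$.

The second assertion now follows from Lemma~\ref{lem:sat}(iv).
\end{proof}

A function $|\cdot|\colon\vU\to\mathbb N$ is a {\em submodular order function\/} if $|s|=|s^*|$ and $|r\vee s|+|r\wedge s|\le|r|+|s|$ for all $r,s\in\vU$. We call $\F$ {\em closed under shifting\/} if every separation that emulates an unforced nondegenerate separation does so for~$\F$.

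\begin{THM}\label{thm:infinite}
Let $\vS$ be a separation system of any cardinality in a universe~$\vU$. Let $\F$ be a standard set of finite stars such that $\vS$ is $\F$-separable. Then\/ {\rm(D)} holds in each of the following cases:
\begin{enumerate}[\rm(i)]\itemsep0pt
\item $\vS$ is scattered;
\item $\vS$ contains no infinite set of pairwise crossing separations;
\item $\vS=\{\,s\in\vU: |s|<k\,\}$ for some $k$ and some submodular order function on~$\vU$, and $\F$ is closed under shifting.
\end{enumerate}
In particular, there is then either an $\F$-tangle of $S$ or an $S$-tree over~$\F$.
\end{THM}

\begin{proof}
Let $Q$ be saturated and suppose that $R\ne\emptyset$. By Lemma~\ref{lem:noblocked}, no element of $R$ is blocked or small.

(i) Repeated application of Lemma~\ref{lem:sat}(iv) yields a dyadic family in~$R$, a contradiction.

\smallskip
(ii) We construct pairwise crossing $s_0,s_1,\ldots\in R$ together with $a_n,b_n\in R$ such that $a_n\le s_i\le b_n^*$ for all $i\le n$. Begin with any $s_0=a_0=b_0^*\in R$. Given $a_n$ and~$b_n$, take minimal refuted sets $\sigma\sub Q\cup\cl{a_n}$ and $\tau\sub Q\cup\cl{b_n}$. Pick $r\in\sigma\sm Q$ and $t\in\tau\sm Q$. These lie in~$R$, are unforced, and satisfy $r\le t^*$. Choose $s$ so that $s$ emulates $r$ and $s^*$ emulates~$t$, both for~$\F$. Then $r\le s\le t^*$, so $s\in R$ by Lemma~\ref{lem:sat}(ii).

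Since $s$ is not blocked, Lemma~\ref{lem:shift} yields a $y\in\sigma-r$ with $r':=y\wedge s^*\notin Q$. As $r'\in\cl y\sub Q\cup\cl{a_n}$, we have $r'\in R$ and $r'\le a_n\wedge s^*$. In the same way we find $t'\in R$ with $t'\le b_n\wedge s$. For every $i\le n$ we now have
\[r\le s_i\wedge s,\qquad r'\le s_i\wedge s^*,\qquad t\le s_i^*\wedge s^*,\qquad t'\le s_i^*\wedge s.\]
If $s$ and $s_i$ did not cross, one of these four infima would be small, and hence so would one of $r,r',t,t'$. So we can put $s_{n+1}:=s$, $a_{n+1}:=r$ and $b_{n+1}:=t$. The resulting sequence contradicts our assumption.

\smallskip
(iii) Choose $s\in R$ of minimum order, a minimal refuted $\tau\sub Q\cup\cl s$, and $t\in\tau\sm Q$. Let $x\in\vS$ with $x\ge t$. If $|x\wedge s|<|s|$, then $x\wedge s$ lies in~$\vS$, and hence in $R$ by Lemma~\ref{lem:sat}(ii), contrary to the choice of~$s$. By submodularity, therefore, $|x\vee s|\le|x|$. So $s$ emulates~$t$, and does so for~$\F$.

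Apply Lemma~\ref{lem:shift}. Each $y\wedge s^*$ with $y\in\tau-t$ lies in $Q\cup\cl s$. If it lies in $\cl s$, it is below both $s$ and~$s^*$, so it is small and not in~$R$. Hence all these separations lie in~$Q$. But then $s$ is blocked, a contradiction.
\end{proof}

\subsection{Where it does not}

Our counterexample consists of pairs of disjoint sets. We shall choose the emulating separations so generically that shifting cannot erase one set of a pair, unless the pair covers everything.

Let $V=\{0,1\}^{\mathbb N}$ be the Cantor set, with points $v=(v_0,v_1,\ldots)$. Let $\mathcal B$ be the Boolean algebra of its clopen subsets, and let $[w]\in\mathcal B$ be the set of points beginning with the word~$w$. Enumerate the ordered pairs of disjoint clopen sets as $(A_n,B_n)$, for $n\ge2$, and put
\[Z_n:=A_n\cup\bigl(\{\,v\mid v_n=1\,\}\sm B_n\bigr).\]
Then $A_n\sub Z_n$ and $B_n\sub V\sm Z_n$. Call $(A_n,Z_n)$ and $(B_n,V\sm Z_n)$ the two {\em moves of index\/}~$n$. A move $(A,Z)$ can be applied to a pair $\{C,D\}$ of disjoint sets if $A\sub C$, and turns it into $\{C\cup Z,\,D\sm Z\}$. Let $\mathcal P$ be the set of all pairs obtainable from $\{[00],[01]\}$ or $\{[10],[11]\}$ by finitely many moves, possibly none.

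\begin{LEM}\label{lem:cantor}
If a pair in $\mathcal P$ contains~$\emptyset$, then it is $\{\emptyset,V\}$.
\end{LEM}

\begin{proof}
Consider a sequence of moves producing the pair. A move $(A,Z)$ adds $Z$ to the union of the two sets. So if both moves of some index are used, the final union is~$V$ and we are done.

Suppose not, and consider either set $[w]$ of the initial pair. Define $v\in[w]$ by letting, for $n\ge2$, $v_n:=0$ if the move $(A_n,Z_n)$ is used and $v_n:=1$ otherwise. For every move $(A,Z)$ that is used we then have $v\in Z$ only if $v\in A$. Such a move adds $v$ to a set only if $v$ is in that set already. So $v$ never leaves its set, and both sets of the final pair are non-empty.
\end{proof}

\begin{THM}\label{thm:universe}
The following are equivalent for every universe~$\vU$:
\begin{enumerate}[\rm(i)]\itemsep0pt
\item $\vU$ is scattered.
\item Whenever $\vS\sub\vU$ is a separation system and $\F$ is a standard set of finite stars in $\vS$ such that $\vS$ is $\F$-separable, there is either an $\F$-tangle of $S$ or an $S$-tree over~$\F$.
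\end{enumerate}
If\/ {\rm(i)} fails, then\/ {\rm(ii)} fails with a subuniverse $\vS$ and stars of size at most~$2$.
\end{THM}

\begin{proof}
By Theorem~\ref{thm:infinite}, (i) implies~(ii). Conversely, let $(c_w)$ be a dyadic family in~$\vU$. Let $\vS$ be the set of all $s\in\vU$ for which there is an $n$ such that every word $w$ of length $n$ satisfies $c_w\le s$ or $c_w\le s^*$. Only one of these can hold, as $c_w$ is not small. Let $h(s)$ be the union of the sets $[w]$ with $w$ of length $n$ and $c_w\le s$. This does not change when we increase~$n$.

Given $r,s\in\vS$, choose a common~$n$. If $c_w$ lies below $r$ or~$s$, it lies below $r\vee s$; if not, it lies below $r^*\wedge s^*=(r\vee s)^*$. Hence $\vS$ is a subuniverse, and $h\colon\vS\to\mathcal B$ turns $\vee$, $\wedge$ and ${}^*$ into union, intersection and complementation. In particular, $\vS$ has no degenerate element. As $c_w\in\vS$ and $h(c_w)=[w]$ for all~$w$, the map $h$ is onto.

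Let $\F$ be the set of all stars $\sigma\sub\vS$ with $|\sigma|\le2$ and $h(\sigma)\in\mathcal P\cup\{\{V\}\}$. It is standard, because $h$ maps small separations to~$\emptyset$. By~\eqref{eq:notangle} there is no $\F$-tangle.

Fix a point $v\in V$. The separations $s\in\vS$ with $h(s)=\emptyset$ or $v\in h(s)\ne V$ form an orientation of~$S$. It contains no separation with image~$V$, and no two whose images are disjoint and non-empty. By Lemma~\ref{lem:cantor} it avoids~$\F$. So there is no $S$-tree over~$\F$.

It remains to show that $\vS$ is $\F$-separable. Given $r\le t^*$ in~$\vS$, choose $n$ with $(A_n,B_n)=(h(r),h(t))$, and $z\in\vS$ with $h(z)=Z_n$. Then $s:=(z\vee r)\wedge t^*$ satisfies $r\le s\le t^*$ and $h(s)=Z_n$. Let $r\le x\in\sigma\in\F$. The shift $\sigma_x^s$ is a star in $\vS$ of size at most~$2$. If $\sigma=\{x\}$, then $h(\sigma_x^s)=\{V\}$. Otherwise $h(\sigma)\in\mathcal P$, and $h(\sigma_x^s)$ arises from it by the move $(A_n,Z_n)$. Either way $\sigma_x^s\in\F$, so $s$ emulates $r$ for~$\F$. The move $(B_n,V\sm Z_n)$ shows in the same way that $s^*$ emulates $t$ for~$\F$.
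\end{proof}

Taking $\vU=\mathcal B$ and $c_w=[w]$ gives $\vS=\mathcal B$. So the strong duality theorem fails already in this countable distributive universe.

Theorem~\ref{thm:universe} is exact for universes, but we have no such description of the individual $\F$-separable systems for which duality can fail. By Theorem~\ref{thm:infinite} they contain both a dyadic family and infinitely many pairwise crossing separations. We do not know whether they must contain a copy of the separation system~$\mathcal B$.

\section{Local conditions}\label{sec:local}

In this section $\vS$ is finite and $\F$ is a standard set of stars. We first compare Theorem~\ref{thm:exact} with the earlier sufficient conditions, and then ask whether (E) could be simplified.

\subsection{Earlier conditions are special cases}

By Theorem~\ref{thm:infinite}(i), $\F$-separability implies (D), and hence~(E). So do the two later conditions.

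Call $t$ {\em critical\/} if it lies in a star of~$\F$, but no star of $\F$ contains $t^*$ without containing~$t$. The system is {\em critically $\F$-separable\/}~\cite{EKT} if the requirement of separability holds for all critical $r\le t^*$, that is, whenever both $r$ and $t$ are critical. Assume this, let $Q$ be saturated, and suppose that $c\in R$. If $t$ is minimal in $R\cap\cl c$, then $Q+t$ is closed, so $t$ is blocked. Moreover $t$ is critical. If it lay in no star of~$\F$, we could replace $t^*$ with $t$ in an $\F$-avoiding orientation including~$Q$. And a star of $\F$ containing $t^*$ but not $t$ would lie in $Q+t^*$, so $t^*$ would be blocked too. We can thus find blocked critical separations $r$ and $t\in\cl{r^*}$. With $s$ given by critical separability, Lemma~\ref{lem:shift} refutes both $Q+s$ and $Q+s^*$, a contradiction. This proves~(D).

Now let $|\cdot|$ be any real function on $\vS$ with $|s|=|s^*|$ for all~$s$. In our ordering, $\F$ is {\em rich\/}~\cite{BD} if every consistent orientation $O'$ with a subset in $\F$ has such a subset $\sigma$ for which there are no $x\in\sigma$ and $y\in O'$ with $x<y$ and $|y|\le|x|$. Assume this, and let $O$ be an $\F$-avoiding orientation including~$\cl X$. We use the greedy procedure of~\cite{BD}. Start with $\cl X$ and the trivial separations. As long as possible, choose a nondegenerate $c\in O$ of minimum order of which neither orientation is present yet, and add~$\cl c$. As in the proof of Lemma~\ref{lem:sat}, the set stays closed and antisymmetric, and adding the degenerate separations at the end gives a consistent orientation~$O'\supseteq X$. Each element of $O'\sm O$ lies strictly below an element of $O'$ of no greater order. So if $O'$ had a subset in~$\F$, richness would yield one inside~$O$. Hence $O'$ is an $\F$-tangle, which proves~(D).

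\medbreak

For the following constructions let $V_i=\{o_i,o_i^0,o_i^1\}$, $i\ge1$, be disjoint $3$-sets, and put $A_i^b:=\{o_i,o_i^b\}$ for $b=0,1$.

\begin{EX}
Let $\vS$ consist of the four sets $A_i^b$ with $i=1,2$ and their complements in $V_1\cup V_2$. Let $\F$ consist of the four stars $\{A_1^b,A_2^{b'}\}$.

Then (D) holds. Either $\cl X$ includes a star of~$\F$, or for some $i$ it contains neither $A_i^0$ nor~$A_i^1$. In the latter case the sets not containing $o_i$ form an $\F$-tangle that includes~$X$.

But $\vS$ is not critically $\F$-separable in any universe. The separations $r=A_1^0$ and $t=A_2^0$ are critical, and $r\le s\le t^*$ forces $s\in\{r,t^*\}$. One of the two required shifts of $\{r,t\}$ then contains $r^*$ or~$t^*$, and is not in~$\F$.

Nor is $\F$ rich for any order function. By symmetry let $A_1^0$ have minimum order. The consistent orientation $\{(A_1^0)^*,A_1^1,A_2^0,A_2^1\}$ includes stars of~$\F$, but each of these has an element strictly below~$(A_1^0)^*$.
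\end{EX}

\subsection{No local criterion exists}

Separability can be tested by inspecting the stars of $\F$ one at a time, whereas (E) quantifies over refutations. We show that this cannot be avoided. The input below consists of the poset~$\vS$, its involution, and a list of the stars in~$\F$. Part~(i) has an analogue for unit propagation in propositional formulas~\cite{CKV}.

\begin{THM}\label{thm:complexity}\leavevmode
\begin{enumerate}[\rm(i)]\itemsep0pt
\item It is coNP-complete to decide whether\/ {\rm(D)} holds.
\item It is NP-complete to decide whether\/ {\rm(D)} holds for $X=\emptyset$, that is, whether there is an $\F$-tangle or an $S$-tree over~$\F$.
\end{enumerate}
\end{THM}

\begin{proof}
Whether a set $Y$ is refuted can be decided in polynomial time, by the propagation used in~\cite{EKTalg}. If $Y$ is not antisymmetric or includes a star of~$\F$, it is refuted. If it is stable, it is not, by Lemma~\ref{lem:stable}. Otherwise some $\sigma\in\F$ has $\sigma\sm Y=\{r\}$ with $r^*\notin Y$. Every $\F$-avoiding orientation including $Y$ then contains~$r^*$, and we continue with $Y+r^*$. Hence problem (ii) is in~NP. A violation of (E) can be verified in polynomial time, so problem (i) is in coNP by Theorem~\ref{thm:exact}(ii).

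\smallskip
(i) Let $\varphi$ be a CNF formula in $n\ge2$ variables, none of which occurs twice in a clause. Let $V_0=\{p,q\}$ be disjoint from $V_1,\dots,V_n$. Let $\vS$ consist of the sets $\{p\},V_0,\dots,V_n$, the sets $A_i^b$ for $1\le i\le n$, and their complements in $V_0\cup\dots\cup V_n$. It has no small element.

For each clause $C$ let $\sigma_C$ contain one set for each $i=1,\dots,n$. This set is $A_i^b$ if the $i$th variable occurs in $C$ in a literal that is false for the value~$b$, and $V_i$ if it does not occur. Let $\F$ consist of the $\sigma_C$ and the stars
\[\{V_0^*\},\qquad\{\{p\},V_1,\dots,V_n\},\qquad\{V_i^*,A_i^b\}\quad(1\le i\le n,\ b=0,1).\]
We claim that (D) holds if and only if $\varphi$ is unsatisfiable. We first note:
\begin{equation}\label{eq:gadget}
\text{if $A_i^0,A_i^1\notin\cl X$ for some $i\ge1$, then some $\F$-tangle includes~$X$.}
\end{equation}
Indeed, every set in $\vS$ that contains $o_i$ includes $A_i^0$ or~$A_i^1$, and hence is not in~$X$. The sets not containing $o_i$ form a consistent orientation. It avoids~$\F$, since every star in $\F$ has an element containing~$o_i$.

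Let $\varphi$ be unsatisfiable, and suppose that no $\F$-tangle includes~$X$. By~\eqref{eq:gadget}, $\cl X$ contains a set $A_i^{\beta_i}$ for every~$i$. An $\F$-avoiding orientation including $\cl X$ would then also contain $V_1,\dots,V_n$. So it would include $\sigma_C$ for any clause $C$ that is false under the assignment~$\beta$. Hence $\cl X$ is refuted, and (D) holds.

Conversely, let $\beta$ satisfy~$\varphi$, and put $X:=\{A_1^{\beta_1},\dots,A_n^{\beta_n}\}=\cl X$. An $\F$-tangle including $X$ would contain $V_0,\dots,V_n$, and by consistency also~$\{p\}$. This is impossible. But $X$, the sets $V_0,\dots,V_n$, and the complements of $\{p\}$ and of all the $A_i^{1-\beta_i}$ form an $\F$-avoiding orientation. So $\cl X$ is not refuted, and (D) fails.

\smallskip
(ii) Let $\varphi$ be a CNF formula with three distinct variables in each clause. Let $\vS$ consist of the literals~$\ell$, with negation as the involution, and of two mutually inverse new elements $x_{C,\ell}$ and $x_{C,\ell}^*$ for each clause $C$ and each $\ell\in C$. The strict relations are
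\[x_{C,\ell}<\ell^*,\qquad \ell<x_{C,\ell}^*,\qquad x_{C,\ell}<x_{C',\ell'}^*\ \text{ if $\ell'=\ell^*$, or if $C=C'$ and $\ell\ne\ell'$.}\]
This is a separation system without small elements. Let $\F$ consist of the stars $\{\,x_{C,\ell}\mid\ell\in C\,\}$. Every tree has a node of degree at most~$1$, so there is no $S$-tree over~$\F$.

An $\F$-tangle contains, for every clause~$C$, some $x_{C,\ell}^*$ and hence~$\ell$. So its literals satisfy~$\varphi$. Conversely, given a satisfying assignment, choose a true literal $\ell_C$ in every clause~$C$. The true literals, the $x_{C,\ell_C}^*$, and the $x_{C,\ell}$ with $\ell\ne\ell_C$ form an orientation that is closed down in $\vS$ and avoids~$\F$. Thus an $\F$-tangle exists if and only if $\varphi$ is satisfiable.
\end{proof}

The construction for (i) also shows, with no assumption from complexity theory, that (E) cannot be restricted to $\tau\in\F$ or to stars $\tau$ of bounded size. Let $\varphi$ be the conjunction of $n\ge3$ unnegated variables, so that (D) and (E) fail. Consider an instance of (E) with $\tau\in\F$ or $|\tau|\le n-2$, and put $X:=(\sigma-r)\cup(\tau-t)$. A consistent orientation contains $r$ or~$t$, so no $\F$-tangle includes~$X$. By~\eqref{eq:gadget}, $\cl X$ contains one of $A_i^0,A_i^1$ for every~$i$.

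Every star in $\F$ contains at most one of the sets~$A_i^b$, so for some $j$ neither $A_j^0$ nor $A_j^1$ lies in $X$ itself. Then $X$ contains a superset of~$V_j$, and $A_j^0\in\cl X$. An $\F$-avoiding orientation including $\cl X$ would contain $V_1,\dots,V_n$ and~$A_j^0$, and hence include the star of the $j$th clause. So $\cl X$ is refuted: all these instances of (E) hold, although (E) does not.

\end{document}
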